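# A short proof of the Kellay–Mashreghi theorems on zero sets in the Dirichlet space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellay and Mashreghi showed that a Blaschke sequence is a zero set for the Dirichlet space if it stays close enough to a boundary set near which some Dirichlet function is small. We deduce this from a pointwise inequality for Möbius maps, with no Poisson kernel estimates and no decomposition of the circle. We also prove their theorem on accumulation sets of zeros without potential theory. That proof works for every nonempty closed subset of the circle and all radii satisfying the Blaschke condition.

## 1. Introduction

For $g(z)=\sum_{k\ge0}c_kz^k$ holomorphic in the unit disk $\mathbb D$, put
$$
\mathcal D(g)=\frac1\pi\int_{\mathbb D}|g'|^2\,dx\,dy=\sum_{k\ge0}k|c_k|^2,
\qquad
\|g\|^2=\sum_{k\ge0}|c_k|^2 .
$$
The Dirichlet space $\mathcal D$ consists of those $g$ with $\mathcal D(g)<\infty$. Such a function lies in $H^2$. It therefore has nontangential limits almost everywhere on the unit circle $\mathbb T$, and $\|g\|^2$ is the mean of $|g|^2$ over $\mathbb T$.

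A sequence $(z_n)$ in $\mathbb D$ is a *zero set* if some nonzero function in $\mathcal D$ vanishes on it, counting multiplicities. Every zero set is a *Blaschke sequence*, that is, $\sum(1-|z_n|)<\infty$. We write $d(z,E)$ for the Euclidean distance from $z$ to $E$.

The main theorem of Kellay and Mashreghi [6, Theorem 1.1] is the following. They also assume that $\omega$ is continuous and $\omega(0)=0$, which we do not need.

**Theorem 1.** *Let $\omega:[0,2]\to[0,\infty)$ be nondecreasing, extended by $\omega(t)=\omega(2)$ for $t>2$, and suppose that*
$$
\int_\delta^2\frac{\omega(t)}{t^2}\,dt=O\Big(1+\frac{\omega(\delta)}{\delta}\Big),\qquad \delta\to0. \tag{1}
$$
*Let $E\subset\mathbb T$ be nonempty, and suppose that some nonzero $f\in\mathcal D$ satisfies*
$$
|f(\zeta)|^2\le\omega(d(\zeta,E))\quad\text{for almost every }\zeta\in\mathbb T. \tag{2}
$$
*Then every Blaschke sequence $(z_n)$ with $\sum_n\omega(2d(z_n,E))<\infty$ is a zero set.*

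Their second theorem [6, Theorem 1.2] is contained in the next statement, as we check in Section 3.

**Theorem 2.** *Let $E\subset\mathbb T$ be closed and nonempty, and let $r_n\in(0,1)$, $n\ge1$, satisfy $\sum(1-r_n)<\infty$. Then there are points $\zeta_n\in E$ such that $(r_n\zeta_n)$ is a zero set whose set of accumulation points is exactly $E$.*

### Previous work

Improving a result of Carleson [2], Shapiro and Shields [9] proved that $(z_n)$ is a zero set whenever $\sum1/|\log(1-|z_n|)|<\infty$. A precursor of Theorem 1 with $E=\{1\}$ is due to Mashreghi and Shabankhah [8]. More recently, Hartz and Richter [7] obtained sufficient conditions from singular inner factors. Borichev, El-Fallah and Kellay [1] characterized zero sets in terms of reproducing kernels that depend recursively on the sequence.

The only proof of Theorem 1 that I know of is the original one. It invokes Carleson's formula [3] and estimates the Poisson integral of $|f|^2$ at a point $z$. To do so, it divides the circle into the set where $d(\zeta,E)<d(z,E)$ and the dyadic layers
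$$
2^jd(z,E)\le d(\zeta,E)<2^{j+1}d(z,E),\qquad j\ge0.
$$
It treats the inner set, the first layer and the remaining layers separately, and compares the resulting series with an integral. The proof of the second theorem in [6] also relies on a converse to the strong-type capacitary inequality.

### What is new

The contribution is the simpler proofs. Let
$$
\varphi_a(w)=\frac{a-w}{1-\bar aw},\qquad a\in\mathbb D.
$$
We replace the whole dyadic argument by the inequality
$$
\big|\varphi_a(e^{i(\alpha+\pi s)})-a\big|\le\frac{1-r}{|s|},
\qquad a=re^{i\alpha},\quad 0<|s|\le1.
$$
For the Blaschke product $B$ with zeros $(z_n)$, it gives the explicit bound
$$
\mathcal D(Bf)\le\mathcal D(f)+\sum_n\int_0^1\omega\Big(d(z_n,E)+\frac{1-|z_n|}{s}\Big)\,ds. \tag{3}
$$
This bound holds for every nondecreasing $\omega$ for which (2) holds. Condition (1) then controls the integrals after one change of variable.

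Theorem 2 follows from the case $E=\{1\}$ of Theorem 1 and an explicit product. It has no capacity hypothesis, and its condition on the radii is necessary.

Beyond the facts about $H^2$ recalled above, we use only the convergence of Blaschke products, Fatou's lemma and, for Theorem 2, Montel's theorem.

Two ideas are borrowed. Step 1 below is the standard argument for the Blaschke case of Carleson's formula (compare [5, Theorem 4.1.3]); we give it in full. Also, conditions like (1) are classical tools for estimating Poisson integrals of majorants; see, for example, [4].

## 2. Proof of Theorem 1

The map $\varphi_a$ is an automorphism of $\mathbb D$ and is its own inverse. It extends conformally across $\mathbb T$, so it preserves nontangential approach and null subsets of $\mathbb T$.

**Step 1: inserting zeros.** For $g\in\mathcal D$, the series for the Dirichlet integral gives $\mathcal D(zg)=\mathcal D(g)+\|g\|^2$. A change of variables in the area integral gives $\mathcal D(g\circ\varphi_a)=\mathcal D(g)$. Hence
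$$
\mathcal D(\varphi_a\,g)=\mathcal D\big(z\cdot(g\circ\varphi_a)\big)=\mathcal D(g)+\|g\circ\varphi_a\|^2 .
$$
The last term depends on $g$ only through $|g|$ on $\mathbb T$, and multiplication by a Blaschke factor does not change this modulus. By induction,
$$
\mathcal D(\varphi_{z_1}\cdots\varphi_{z_N}f)=\mathcal D(f)+\sum_{n\le N}\|f\circ\varphi_{z_n}\|^2 .
$$
Up to unimodular constants, the products on the left converge locally uniformly to $Bf$, so their derivatives converge too. Fatou's lemma gives
$$
\mathcal D(Bf)\le\mathcal D(f)+\sum_n\|f\circ\varphi_{z_n}\|^2. \tag{4}
$$

**Step 2: the pointwise inequality.** Write $a=re^{i\alpha}$ with $0\le r<1$, and let $w=e^{i(\alpha+\pi s)}$ with $0<|s|\le1$. Taking an imaginary part, we get
$$
|1-\bar aw|=\big|e^{-i\pi s/2}-re^{i\pi s/2}\big|\ge(1+r)\Big|\sin\frac{\pi s}2\Big|\ge(1+r)|s| .
$$
Therefore
$$
|\varphi_a(w)-a|=\frac{1-r^2}{|1-\bar aw|}\le\frac{1-r}{|s|},
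\qquad\text{so}\qquad
d(\varphi_a(w),E)\le d(a,E)+\frac{1-r}{|s|}.
$$
Apply (2) at $\zeta=\varphi_a(w)$ and average over $s\in[-1,1]$:
$$
\|f\circ\varphi_a\|^2\le\int_0^1\omega\Big(d(a,E)+\frac{1-|a|}{s}\Big)\,ds .
$$
Together with (4), this proves (3).

**Step 3: summing.** Since $\omega$ is bounded, (1) and the substitution $t=\delta/s$ give a constant $C$ such that
$$
\int_0^1\omega(\delta/s)\,ds=\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt\le C\big(\delta+\omega(\delta)\big)
\qquad\text{for all }\delta>0. \tag{5}
$$
Put $d_n=d(z_n,E)$ and $h_n=1-|z_n|$, so that $h_n\le d_n$. Monotonicity gives $\omega(x+y)\le\omega(2x)+\omega(2y)$ for $x,y\ge0$. Hence the $n$th integral in (3) is at most
$$
\omega(2d_n)+\int_0^1\omega(2h_n/s)\,ds\le(1+C)\,\omega(2d_n)+2Ch_n .
$$
The right side is summable by hypothesis. Thus $Bf$ is a nonzero function in $\mathcal D$ that vanishes on $(z_n)$. ∎

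**Remark.** The factor $2$ in Theorem 1 can be replaced by any $\lambda>1$. Let $1/\lambda+1/\mu=1$. Then $x+y\le\max(\lambda x,\mu y)$, and
$$
\int_0^1\omega(\mu h/s)\,ds=\mu\int_0^{1/\mu}\omega(h/u)\,du\le\mu C\big(h+\omega(h)\big)
$$
by (5). So the $n$th integral in (3) is at most $(1+\mu C)\,\omega(\lambda d_n)+\mu Ch_n$.

## 3. Proof of Theorem 2

We use a sparse subsequence of the zeros to produce the accumulation set, and put all the other zeros on one radius.

After a rotation, assume $1\in E$. Choose a sequence $(\xi_k)_{k\ge1}$ that takes each value in a countable dense subset of $E$ infinitely often, and no other values. Since $r_n\to1$, we can choose $n_1<n_2<\cdots$ so that $r_{n_k}$ is strictly increasing and
$$
L_k:=\log\frac1{1-r_{n_k}^2}\ge4^k .
$$
Set $\zeta_{n_k}=\xi_k$, and set $\zeta_n=1$ for all other $n$. The accumulation set of $(r_n\zeta_n)$ is then exactly $E$.

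Put $a_k=r_{n_k}\xi_k$ and, using the principal logarithm, define
$$
u_k(z)=\frac1{L_k}\log\frac{1-\bar a_kz}{1-|a_k|^2}
=1-\frac1{L_k}\sum_{j\ge1}\frac{(\bar a_kz)^j}{j}.
$$
These are variants of the kernel factors used to prove the Shapiro–Shields theorem; see [1, Section 3]. We have
$$
u_k(0)=1,\qquad u_k(a_k)=0,\qquad \mathcal D(u_k)=1/L_k\le4^{-k}.
$$
The quotient inside the logarithm has positive real part, and its modulus lies between $1/2$ and $2e^{L_k}$. Hence
$$
|u_k|\le\frac{L_k+\log2+\pi/2}{L_k}\le1+3\cdot4^{-k}\quad\text{on }\mathbb D.
$$
Since $\sum_{k\ge1}3\cdot4^{-k}=1$, every finite product of distinct $u_k$ is bounded in modulus by $e$. For $g_N=u_1\cdots u_N$, the product rule and the triangle inequality in $L^2(\mathbb D)$ therefore give
$$
|g_N|\le e,\qquad \mathcal D(g_N)^{1/2}\le e\sum_{k\le N}\mathcal D(u_k)^{1/2}\le e .
$$
By Montel's theorem and Fatou's lemma, a subsequence of $(g_N)$ converges locally uniformly to some $g\in\mathcal D$. This function satisfies $|g|\le e$, $g(0)=1$ and $g(a_k)=0$ for all $k$.

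Now $f=(1-z)g$ is a nonzero element of $\mathcal D$, and $|f(\zeta)|^2\le e^2|\zeta-1|^2$ almost everywhere on $\mathbb T$. The hypotheses of Theorem 1 hold for this $f$, the set $\{1\}$, the function $\omega(t)=e^2t^2$ on $[0,2]$ and the sequence $(r_n)$. By Section 2, $Bf\in\mathcal D$, where $B$ is the Blaschke product with zeros $(r_n)$. The factor $f$ vanishes at the distinct points $a_k$, and $B$ supplies all the remaining zeros with their multiplicities. So $(r_n\zeta_n)$ is a zero set. ∎

**Comparison with [6, Theorem 1.2].** That theorem concerns a closed set $E$ of logarithmic capacity zero and radii satisfying
$$
\sum_n(1-r_n)\int_{2(1-r_n)}^{2}\frac{\omega_E(t)}{t^2}\,dt<\infty .
$$
Here $\omega_E$ is a positive function built from the capacities of neighbourhoods of $E$, and it is understood that $E\ne\emptyset$ and $r_n\to1$. The conclusion is that some zero set with these moduli accumulates exactly on $E$.

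For large $n$ the integrals are bounded below by a positive constant, so this hypothesis implies $\sum(1-r_n)<\infty$. Theorem 2 therefore contains that result.

Theorem 2 could also be deduced from three known facts recalled in [7]: the Shapiro–Shields theorem, the fact that Blaschke sequences on a radius are zero sets, and the fact that a union of two zero sets is a zero set. The proof above assumes none of them.
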